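\documentclass[oneside,reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Vtwo}{\mathbf{V}^2}
\newcommand{\Hdiv}{\mathbf{H}^1_{0,\mathrm{div}}}
\newcommand{\Ldiv}{\mathbf{L}^2_{\mathrm{div}}}
\newcommand{\RE}{\mathrm{Re}}
\newcommand{\DE}{\mathrm{De}}
\newcommand{\nx}{\nabla_{\mathbf{x}}}
\newcommand{\nS}{\nabla_g}
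\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dtau}{\partial_t^\tau}
\newcommand{\PL}{(\mathcal{P}_L^\tau)}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\begin{document}

\title[A short existence proof for an inhomogeneous Doi model]
{A Short Proof of Global Existence for an Inhomogeneous Doi Model of Active Liquid Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of O.~Sieber's theorem that the inhomogeneous Doi model of E and Zhang,
with or without active stress, has global weak solutions in two and three dimensions.
We recover the whole theorem, including the convergence of its time discretization and the
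energy inequality. The proof does not use the free energy balance of the system. Instead, the
mass, the number density, the velocity, and the entropy are bounded one after the other.
As a consequence, the interaction kernel may be any Lipschitz function, symmetric or not.
\end{abstract}

\subjclass[2020]{35Q35; 76A15; 76D03; 35Q84}
\keywords{Doi model; Active liquid crystals; Navier--Stokes equations; Weak solutions;
Time discretization}

\maketitle

\section{Introduction}

In Doi's theory (cf.\ \cite{DoiEdwards}), a solution of rigid rods is described by the density
$\psi(\bx,\mm,t)$ of rods with position $\bx$ and orientation $\mm$. This density obeys a
Smoluchowski equation, which is coupled to the Navier--Stokes equations for the solvent.
E and Zhang \cite{EZ} adapted the theory to inhomogeneous liquid crystals by means of a nonlocal
interaction potential. Active rods, such as bacteria or driven filaments, exert a further stress
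on the fluid.

For dilute passive rods, Lions and Masmoudi \cite{LM} obtained global weak solutions, using that
the viscous stress of the rods is dissipative. Chen and Liu \cite{CL} treated active rods without
this stress and without interaction. Further results for models with viscous stress but without
interaction are due to La \cite{La} and Duerinckx et al.\ \cite{DEGH}. For the model of E and
Zhang with smooth periodic data, Zhang and Zhang \cite{ZZ} proved local existence, and global
existence at small Reynolds and Deborah numbers. The general three-dimensional case, listed as
open in \cite{EKL}, was settled by Sieber \cite[Theorem 4.1]{S}. He showed that a time
discretization with a cut-off at height $L$ converges, along a subsequence, to a global weak
solution.

The core of Sieber's proof is a discrete free energy estimate. The Smoluchowski equation is
tested with a chemical potential that is regularized with two parameters, the coupling terms are
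cancelled against the momentum equation, and the remainders are absorbed. This computation is
needed twice: along a homotopy, to solve the scheme \cite[Lemma 3.6]{S}, and again for the uniform
bounds \cite[Lemma 3.8]{S}. A bound on the number density $\omega=\int_{\Sph}\psi$ is added
afterwards, and the convergence of $\psi$ is obtained by reference to \cite{CL}.

In this paper we prove the same theorem (Main Theorem \ref{thm:main}) without the free energy
estimate. Two observations replace it.
\begin{enumerate}
\item[i)] The bound on $\omega$ needs only conservation of mass, so it can come first. Apart from
the dissipative stress, all forces and stresses exerted by the rods are pointwise bounded by a
multiple of $\omega$. The bound on $\omega$ therefore gives both the solvability of the scheme
and the bound on the velocity, with no entropy and no cancellation.
\item[ii)] The entropy can then be bounded by testing with the plain logarithm
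$\log(\psi+\delta)$. The test function need not be matched to the cut-off, because the rotation
term can be integrated by parts on the sphere in any case, and is then controlled by $\omega$.
\end{enumerate}
Thus the regularized entropy, the chemical potential, and the error terms they produce all
disappear. The passage to the limit takes one interpolation inequality and is given in full.

Several ingredients are not ours. The scheme is part of the statement and comes from \cite{S}, as
do the fixed-point map, the test function for $\omega$, the bounds on the time derivatives, and
the use of the compactness theorem of Dreher and J\"ungel \cite{DJ}. Cut-off schemes of this kind
and the separate estimate of the number density go back to Barrett and S\"uli \cite{BS}. The idea
of controlling the stress by an $L^2$ bound on $\omega$ appears in Chen and Liu \cite{CL}. We
quote no result from \cite{BS,CL,S}; everything specific to the model is proved below.

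After stating the model, we collect the general tools and show the estimates formally in Section
\ref{sec:prelim}. Section \ref{sec:discrete} solves the scheme and proves the uniform bounds.
Section \ref{sec:limit} contains the statement and the proof of the main theorem.

\subsection{The active Doi model}
Let $\Omega\subset\R^d$ and $\cO:=\Omega\times\Sph$. We write $\av{f}$ for the integral of $f$
over $\Sph$, and $\nS$, $\Div_g$ for the surface gradient and divergence on $\Sph$. A velocity
field $\bw$ defines the rates of stretching and of rotation
\[
\sigma(\bw):=\nx\bw:\mm\otimes\mm,\qquad \br(\bw):=(\mathbb{I}-\mm\otimes\mm)\nx\bw\,\mm,
\]
both of modulus at most $|\nx\bw|$. Fix $T,\RE,\DE,\eps,\xi>0$, $\gamma\in(0,1)$, and an activity
$\alpha\in\R$. The Maier--Saupe potential is
\begin{equation}\label{eq:pot}
V[f](\bx,\mm):=\xi\int_\cO\zeta_\eps(\bx-\by)\bigl(1-(\mm\cdot\mm')^2\bigr)f(\by,\mm')
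\,\mathrm{d}\mm'\,\mathrm{d}\by,
\end{equation}
where $\zeta_\eps=\eps^{-d}\zeta(\cdot/\eps)$ is the standard mollifier. With
$\mu:=\log\psi+V[\psi]$, the model $(\mathcal{P})$ of \cite{S} is
\begin{gather*}
\RE\,\DE\bigl(\partial_t\bu+(\bu\cdot\nx)\bu+\nx p\bigr)-\gamma\DE\,\Delta_\bx\bu
=(1-\gamma)\bigl(\Div_\bx\mathbb{T}-\av{\psi\nx\mu}\bigr),\\
\Div_\bx\bu=0,\qquad
\mathbb{T}=\Bigl\langle\psi\Bigl[\tfrac{\DE}{2}\sigma(\bu)\,\mm\otimes\mm+\nS\mu\otimes\mm
+\alpha\bigl(\mm\otimes\mm-\tfrac1d\mathbb{I}\bigr)\Bigr]\Bigr\rangle,\\
\partial_t\psi+\bu\cdot\nx\psi+\Div_g\bigl(\psi\,\br(\bu)\bigr)
=\tfrac{\eps^2}{\DE}\Div_\bx(\psi\nx\mu)+\tfrac1{\DE}\Div_g(\psi\nS\mu)
\end{gather*}
for $0<t\le T$, with $\bu=0$ and $\psi\nx\mu\cdot\mathbf{n}=0$ on $\partial\Omega$ and with
initial data $(\bu_0,\psi_0)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}
Throughout, $d\in\{2,3\}$ and $\Omega$ is a bounded Lipschitz domain. The norm $\norm{\cdot}_p$
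of $L^p$ and the pairing $(\cdot,\cdot)$ of $L^2$ are taken over $\Omega$ or $\cO$, whichever is
the domain of the functions. We set
\[
D:=(\eps\nx,\nS),\qquad \cF(s):=s(\log s-1)+1\ge0,\qquad X_p:=L^p(\Omega;L^1(\Sph)),
\]
so that $\norm{f}_{X_p}=\norm{\av{|f|}}_p$. On $W^{1,\infty}(\cO)$ we use the norm
$\norm{V}_*:=\norm{V}_\infty+\norm{\nx V}_\infty+\norm{DV}_\infty$.

The spaces $\Ldiv$, $\Hdiv$, and $\Vtwo$ are the closures of the solenoidal fields in
$C_0^\infty(\Omega;\R^d)$ with respect to the norms of $L^2$, $H^1$, and $H^2$. The first consists
of all $L^2$ fields orthogonal to $\nx H^1(\Omega)$, and the second of all solenoidal $H^1_0$
fields (cf.\ \cite[Chapter I, Theorems 1.4 and 1.6]{Temam}). Since $\dim\cO\le5$, the theorems of
Sobolev and Rellich give
\begin{gather*}
H^1(\Omega)\hookrightarrow L^6(\Omega),\qquad
\Vtwo\hookrightarrow W^{1,6}(\Omega;\R^d)\hookrightarrow\bL^\infty(\Omega),\qquad
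H^4(\cO)\hookrightarrow W^{1,\infty}(\cO),\\
\Hdiv\Subset\Ldiv,\qquad H^1(\cO)\Subset L^3(\cO),\qquad W^{1,1}(\cO)\Subset L^1(\cO),
\end{gather*}
where $\Subset$ denotes a compact embedding.

The scheme and the weak form of $(\mathcal{P})$ are built from three expressions, in which $q$
will stand for $\psi$ or for its cut-off:
\begin{align*}
\cA(\bv,q;\bu,\bw)&:=\RE\,\DE\,((\bv\cdot\nx)\bu,\bw)+\gamma\DE\,(\nx\bu,\nx\bw)\\
&\qquad+\frac{(1-\gamma)\DE}{2}\int_\cO q\,\sigma(\bu)\sigma(\bw),\\
\cG(\psi,q,V;\bw)&:=(1-\gamma)\int_\cO\bigl[\psi\nx V\cdot\bw+q\,\br(\bw)\cdot\nS V
+(d\,\psi+\alpha q)\,\sigma(\bw)\bigr],\\
\cB(\bu,q,V;\psi,\theta)&:=\int_\cO\Bigl[\frac1{\DE}(D\psi+qDV)\cdot D\theta
-\psi\,\bu\cdot\nx\theta-q\,\br(\bu)\cdot\nS\theta\Bigr].
\end{align*}
In \cite{S}, the term $d\,\sigma(\bw)$ is written as $(d\,\mm\otimes\mm-\mathbb{I}):\nx\bw$, which
is the same for solenoidal $\bw$.

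\subsection{Basic formulas and a compactness lemma}
Let $\overline C_\eps:=\norm{\zeta_\eps}_{W^{1,\infty}(\R^d)}$. Differentiating the kernel in
\eqref{eq:pot} and using $\eps\norm{\nabla\zeta_\eps}_\infty=C(d)\norm{\zeta_\eps}_\infty$, we get
\begin{equation}\label{eq:V}
\norm{V[f]}_*\le\kappa\norm{f}_1,\qquad \kappa:=C(d)\,\xi\,\overline C_\eps.
\end{equation}
If $|q|\le|\psi|$ and $\bw\in\Hdiv$, the inequalities of Cauchy--Schwarz and Poincar\'e give
\begin{equation}\label{eq:G}
|\cG(\psi,q,V;\bw)|\le c_0(1+\norm{V}_*)\norm{\psi}_{X_2}\norm{\nx\bw}_2,
\qquad c_0=c_0(\Omega,d,\alpha).
\end{equation}

\begin{lmm}\label{lem:id}
Let $\bu,\bw\in\Hdiv$ and $f\in H^1(\cO)$, and let $h$ be Lipschitz and piecewise $C^1$. Then
\begin{gather}
((\bu\cdot\nx)\bw,\bw)=0,\qquad \int_\cO f\,\bu\cdot\nx h(f)=0,\label{eq:transport}\\
\int_\cO\br(\bu)\cdot\nS f=d\int_\cO f\,\sigma(\bu).\label{eq:sphere}
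\end{gather}
\end{lmm}

\begin{proof}
All terms are continuous in $\bu\in\Hdiv$, so we may take $\bu$ smooth with compact support. Each
integrand in \eqref{eq:transport} is $\bu$ times the $\bx$-gradient of a $W^{1,1}$ function, so
its integral vanishes. For a matrix $\mathbb{A}$, the tangent field
$\mathbb{A}\mm-(\mm\cdot\mathbb{A}\mm)\mm$ has surface divergence
$\operatorname{tr}\mathbb{A}-d\,\mm\cdot\mathbb{A}\mm$. Hence $\Div_g\br(\bu)=-d\,\sigma(\bu)$,
which gives \eqref{eq:sphere}.
\end{proof}

Let $\tau=T/N$. With a finite sequence $f^0,\dots,f^N$ we associate the step functions
\[
f^+(t):=f^n,\qquad f^-(t):=f^{n-1},\qquad \dtau f:=\frac{f^+-f^-}{\tau}
\qquad\text{for }(n-1)\tau<t\le n\tau.
\]

\begin{lmm}\label{lem:comp}
Let $X\Subset B\hookrightarrow Y$ be Banach spaces, with $Y$ a Hilbert space. Consider such step
functions for a sequence $\tau\to0$.
\begin{enumerate}
\item[i)] If $f^+$ is bounded in $L^2(0,T;X)$ and $\dtau f$ in $L^2(0,T;Y)$, then a subsequence of
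$f^+$ converges in $L^2(0,T;B)$.
\item[ii)] For any Banach space $Z$: if $f^+\to g$ in $L^2(0,T;Z)$ and $f^0$ is bounded in $Z$,
then $f^-\to g$ in $L^2(0,T;Z)$.
\item[iii)] If $f^\pm\to g$ and $\dtau f$ is bounded in $L^2(0,T;Y)$, and $f^0\to g_0$ in $Y$,
then $g\in H^1(0,T;Y)$, $g(0)=g_0$, and $\dtau f\weak\partial_tg$ in $L^2(0,T;Y)$.
\end{enumerate}
\end{lmm}

\begin{proof}
Part i) is the Aubin--Lions lemma for step functions \cite[Theorem 1]{DJ}. For ii), extend $g$ by
zero. In the norm of $L^2(0,T;Z)$,
\[
\norm{f^--g}\le\sqrt\tau\,\norm{f^0}_Z+\norm{f^+-g}+\norm{g(\cdot-\tau)-g}\to0.
\]
For iii), the piecewise affine interpolant of $f^0,\dots,f^N$ is a convex combination of $f^+$ and
$f^-$ at each time, and its derivative is $\dtau f$. So it converges to $g$ weakly in
$H^1(0,T;Y)$, and evaluation at $t=0$ is weakly continuous.
\end{proof}

\subsection{Formal estimates}
This subsection is motivation only. For a smooth positive solution of $(\mathcal{P})$ the mass is
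constant, so $\norm{V[\psi]}_*\le C$ by \eqref{eq:V}. Testing with $\omega=\av{\psi}$, with $\bu$,
and with $\log\psi$ gives
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}\norm{\omega}_2^2+c\norm{\nx\omega}_2^2&\le C\norm{\omega}_2^2,\\
\tfrac{\mathrm d}{\mathrm dt}\norm{\bu}_2^2+c\norm{\nx\bu}_2^2&\le C\norm{\omega}_2^2,\\
\tfrac{\mathrm d}{\mathrm dt}\norm{\cF(\psi)}_1+c\norm{D\sqrt\psi}_2^2
&\le C+d\,\norm{\omega}_2\norm{\nx\bu}_2.
\end{align*}
The first line is closed, and each later right-hand side is controlled by the lines above it.
Nothing has to cancel, which is why a cut-off does no harm.

\section{Discrete-in-time approximations}\label{sec:discrete}

\textit{\textbf{Assumptions on the data.}} As in \cite{S}, we suppose that
\begin{equation}\label{eq:data}
\bu_0\in\Ldiv,\qquad 0\le\psi_0\in X_2,\qquad \cF(\psi_0)\in L^1(\cO).
\end{equation}
We put $M:=\norm{\psi_0}_1$ and $K:=\kappa M$.

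\textit{\textbf{The scheme.}} For $L>1$ let $Q^L(s):=\min\{\max\{s,0\},L\}$. Set
$\psi^0:=Q^L(\psi_0)$, and define $\bu^0\in\Hdiv$ by
\[
(\bu^0,\bw)+L^{-1}(\nx\bu^0,\nx\bw)=(\bu_0,\bw)\qquad\forall\bw\in\Hdiv.
\]
Taking $\bw=\bu^0$, and noting that $\cF$ increases on $[1,\infty)$, we find
\begin{equation}\label{eq:init}
\norm{\bu^0}_2^2+L^{-1}\norm{\nx\bu^0}_2^2\le\norm{\bu_0}_2^2,\qquad
0\le\psi^0\le\psi_0,\qquad\cF(\psi^0)\le\cF(\psi_0).
\end{equation}
In particular $|(\bu^0-\bu_0,\bw)|\le L^{-1/2}\norm{\bu_0}_2\norm{\nx\bw}_2$. Hence, as
$L\to\infty$,
\begin{equation}\label{eq:initconv}
\bu^0\to\bu_0\ \text{ in }(\Vtwo)',\qquad\psi^0\to\psi_0\ \text{ in }L^1(\cO).
\end{equation}
Sieber's problem $\PL$ is to find $(\bu^n,\psi^n)\in\Hdiv\times H^1(\cO)$, $n=1,\dots,N$, with
$\psi^n\ge0$ and
\begin{subequations}
\begin{align}
\frac{\RE\,\DE}{\tau}(\bu^n-\bu^{n-1},\bw)+\cA(\bu^{n-1},q^n;\bu^n,\bw)
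+\cG(\psi^n,q^n,V^n;\bw)&=0,\label{eq:un}\\
\frac1\tau(\psi^n-\psi^{n-1},\theta)+\cB(\bu^n,q^n,V^n;\psi^n,\theta)&=0\label{eq:psin}
\end{align}
\end{subequations}
for all $\bw\in\Hdiv$ and $\theta\in H^1(\cO)$, where
\[
q^n:=Q^L(\psi^n),\qquad V^n:=\tfrac12V[\psi^n+\psi^{n-1}].
\]
We suppress the dependence on $L$ and $\tau$ in the notation.

\subsection{The number density}
The next lemma holds for an arbitrary solenoidal velocity. It yields both the solvability of
$\PL$ and the first uniform bound.

\begin{lmm}\label{lem:key}
Let $\bu\in\Hdiv$, $\lambda\in[0,1]$, and $0\le\varphi\in L^2(\cO)$ with $\norm{\varphi}_1\le M$.
Suppose that $\psi\in H^1(\cO)$, $q:=Q^L(\psi)$, and $V:=\frac12V[\psi+\varphi]$ satisfy
\begin{equation}\label{eq:lambda}
\frac1\tau(\psi-\lambda\varphi,\theta)+\cB(\bu,\lambda q,V;\psi,\theta)=0
\qquad\forall\theta\in H^1(\cO).
\end{equation}
Then $\psi\ge0$, $\norm{\psi}_1\le M$, $\norm{V}_*\le K$, and
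\begin{equation}\label{eq:key}
\norm{\psi}_{X_2}^2+\frac{\tau\eps^2}{\DE}\norm{\nx\av{\psi}}_2^2
\le\norm{\varphi}_{X_2}^2+\frac{\tau K^2}{\DE}\norm{q}_{X_2}^2.
\end{equation}
\end{lmm}

\begin{proof}
Take $\theta=\min\{\psi,0\}$. Then $qD\theta=0$, so by \eqref{eq:transport},
$\norm{\theta}_2^2\le\lambda(\varphi,\theta)\le0$. Thus $\psi\ge0$. The choice $\theta=1$ gives
$\norm{\psi}_1=\lambda\norm{\varphi}_1\le M$, and so $\norm{V}_*\le K$ by \eqref{eq:V}.

Now take $\theta=\omega:=\av{\psi}$. All terms with $\nS\theta$ vanish, and so does the transport
term $\int_\Omega\omega\,\bu\cdot\nx\omega$. What remains is
\begin{align*}
\frac1\tau(\omega-\lambda\av{\varphi},\omega)+\frac{\eps^2}{\DE}\norm{\nx\omega}_2^2
&=-\frac{\lambda\eps^2}{\DE}\int_\cO q\,\nx V\cdot\nx\omega\\
&\le\frac{K^2}{2\DE}\norm{q}_{X_2}^2+\frac{\eps^2}{2\DE}\norm{\nx\omega}_2^2.
\end{align*}
Since $2(a-b)a\ge a^2-b^2$, this implies \eqref{eq:key}.
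\end{proof}

By induction, with $\lambda=1$, every solution of $\PL$ satisfies
\begin{equation}\label{eq:mass}
0\le q^n\le\psi^n,\qquad\norm{\psi^n}_1\le M,\qquad\norm{V^n}_*\le K.
\end{equation}

\begin{lmm}[Number density]\label{lem:omega}
Let $\tau K^2\le\DE/2$. For every solution of $\PL$ and $0\le n\le N$, the densities
$\omega^n:=\av{\psi^n}$ satisfy
\begin{equation}\label{eq:omega}
\norm{\omega^n}_2^2+\frac{\eps^2}{\DE}\sum_{k=1}^n\tau\norm{\nx\omega^k}_2^2\le R^2,
\qquad R:=e^{K^2T/\DE}\norm{\psi_0}_{X_2}.
\end{equation}
\end{lmm}

\begin{proof}
Call the left-hand side $y_n$, and let $s:=\tau K^2/\DE\le\frac12$. By \eqref{eq:key} and
$q^n\le\psi^n$, we have $y_n\le y_{n-1}+sy_n$. Hence
$y_n\le(1-s)^{-1}y_{n-1}\le e^{2s}y_{n-1}$.
\end{proof}

\subsection{Existence of discrete solutions}
We use Schaefer's theorem (cf.\ \cite[Section 9.2.2]{Evans}): a continuous compact map $\Xi$ of a
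Banach space into itself has a fixed point if the solutions of $\psi=\lambda\Xi(\psi)$,
$0\le\lambda\le1$, form a bounded set.

\begin{lmm}\label{lem:ex}
Problem $\PL$ has a solution for every $L>1$ and every $\tau=T/N$.
\end{lmm}

\begin{proof}
Suppose that $(\bu^{n-1},\psi^{n-1})$ has been found. Given $\bar\psi\in L^2(\cO)$, put
$\bar q:=Q^L(\bar\psi)$ and $\bar V:=\frac12V[\bar\psi+\psi^{n-1}]$. We solve the linear problems
\begin{align*}
\frac{\RE\,\DE}{\tau}(\bu-\bu^{n-1},\bw)+\cA(\bu^{n-1},\bar q;\bu,\bw)
+\cG(\bar\psi,\bar q,\bar V;\bw)&=0&&\forall\bw\in\Hdiv,\\
\frac1\tau(\psi-\psi^{n-1},\theta)+\cB(\bu,\bar q,\bar V;\psi,\theta)&=0
&&\forall\theta\in H^1(\cO),
\end{align*}
first for $\bu$ and then for $\psi=:\Xi(\bar\psi)$. By $0\le\bar q\le L$ and \eqref{eq:transport},
both bilinear forms are bounded and coercive, with coercivity constants independent of
$\bar\psi$. The Lax--Milgram lemma, \eqref{eq:V}, and \eqref{eq:G} give unique solutions with
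\begin{equation}\label{eq:Xi}
\begin{aligned}
\norm{\bu}_{H^1}&\le C(1+\norm{\bar\psi}_{X_2})^2,\\
\norm{\psi}_{H^1}&\le C(1+\norm{\bar V}_*+\norm{\bu}_{H^1})\le C(1+\norm{\bar\psi}_{X_2})^2.
\end{aligned}
\end{equation}
Here $C$ may depend on $L$, $\tau$, and the previous step. In particular,
$\Xi\colon L^2(\cO)\to L^2(\cO)$ is compact.

To see that $\Xi$ is continuous, let $\bar\psi_j\to\bar\psi$ in $L^2(\cO)$. By \eqref{eq:Xi}, every
subsequence has a further one along which $\bar\psi_j$ converges a.e., $\bu_j$ and $\psi_j$
converge weakly in $H^1$, and $\psi_j$ converges strongly in $L^3(\cO)$. Moreover
$\bar V_j\to\bar V$ in $W^{1,\infty}(\cO)$, and $\bar q_jg\to\bar qg$ in $L^2(\cO)$ for each
$g\in L^2(\cO)$. So the limits solve the two linear problems for $\bar\psi$. By uniqueness,
$\Xi(\bar\psi_j)\to\Xi(\bar\psi)$.

Finally, $\psi=\lambda\Xi(\psi)$ implies \eqref{eq:lambda} with $\varphi=\psi^{n-1}$. Since
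$q\le L$, inequality \eqref{eq:key} bounds $\psi$ in $X_2$, and then \eqref{eq:Xi} bounds it in
$H^1(\cO)$. Hence $\Xi$ has a fixed point $\psi^n$. It is nonnegative by Lemma \ref{lem:key}, and
together with its velocity it solves \eqref{eq:un}--\eqref{eq:psin}.
\end{proof}

\subsection{Uniform bounds on the velocity and the entropy}
From now on we assume $\tau K^2\le\DE/2$ and consider any solution of $\PL$. All constants are
independent of $L$ and $\tau$. Let
\[
E(\bu,\psi):=\frac{\RE\,\DE}{2}\norm{\bu}_2^2+(1-\gamma)\int_\cO\cF(\psi).
\]

\begin{lmm}[Velocity and entropy]\label{lem:energy}
For $1\le n\le N$ we have $\sqrt{\psi^n}\in H^1(\cO)$ and
\begin{multline}\label{eq:energy}
E(\bu^n,\psi^n)+\sum_{k=1}^n\tau\Bigl[\frac{\gamma\DE}{2}\norm{\nx\bu^k}_2^2
+\frac{(1-\gamma)\DE}{2}\int_\cO q^k\sigma(\bu^k)^2\\
+\frac{2(1-\gamma)}{\DE}\norm{D\sqrt{\psi^k}}_2^2\Bigr]\le E(\bu_0,\psi_0)+C_1T,
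\end{multline}
where $C_1:=\bigl(K^2M+\gamma^{-1}(c_0(1+K)+d)^2R^2\bigr)/(2\DE)$.
\end{lmm}

\begin{proof}
\textit{Velocity.} Take $\bw=\bu^n$ in \eqref{eq:un}. By \eqref{eq:transport}, \eqref{eq:G},
\eqref{eq:mass}, and \eqref{eq:omega},
\begin{multline}\label{eq:kin}
\frac{\RE\,\DE}{2\tau}\bigl(\norm{\bu^n}_2^2-\norm{\bu^{n-1}}_2^2\bigr)
+\gamma\DE\norm{\nx\bu^n}_2^2+\frac{(1-\gamma)\DE}{2}\int_\cO q^n\sigma(\bu^n)^2\\
\le-\cG(\psi^n,q^n,V^n;\bu^n)\le c_0(1+K)R\,\norm{\nx\bu^n}_2.
\end{multline}

\textit{Entropy.} Take $\theta=\log(\psi^n+\delta)=\cF'(\psi^n+\delta)$ in \eqref{eq:psin}, where
$0<\delta<1$. The transport term vanishes by \eqref{eq:transport}. Convexity gives
\[
(\psi^n-\psi^{n-1})\,\theta\ge\cF(\psi^n+\delta)-\cF(\psi^{n-1}+\delta),
\]
and \eqref{eq:mass} with Young's inequality gives
\[
(D\psi^n+q^nDV^n)\cdot D\theta\ge\frac{|D\psi^n|^2-(Kq^n)^2}{2(\psi^n+\delta)}
\ge2\,|D\sqrt{\psi^n+\delta}|^2-\frac{K^2}{2}\psi^n.
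\]
For the rotation term, observe that
\[
q^n\nS\theta=\nS G_\delta(\psi^n),\qquad\text{where}\quad
G_\delta(s):=\int_0^s\frac{Q^L(z)}{z+\delta}\,\mathrm{d}z\in[0,s].
\]
By \eqref{eq:sphere}, therefore,
$\int_\cO q^n\br(\bu^n)\cdot\nS\theta=d\int_\cO G_\delta(\psi^n)\sigma(\bu^n)$.

Since $\psi^n,\psi^{n-1}\in L^2(\cO)$, the integrals containing $\cF$ and $G_\delta$ converge as
$\delta\to0$, by dominated convergence. So $\sqrt{\psi^n+\delta}$ stays bounded in $H^1(\cO)$ and
converges weakly there to $\sqrt{\psi^n}$. We obtain
\begin{multline}\label{eq:ent}
\frac1\tau\int_\cO\bigl[\cF(\psi^n)-\cF(\psi^{n-1})\bigr]+\frac2{\DE}\norm{D\sqrt{\psi^n}}_2^2\\
\le\frac{K^2M}{2\DE}+d\int_\cO G_0(\psi^n)\sigma(\bu^n)
\le\frac{K^2M}{2\DE}+d\,R\,\norm{\nx\bu^n}_2.
\end{multline}

Add $(1-\gamma)$ times \eqref{eq:ent} to \eqref{eq:kin}. By Young's inequality, the right-hand side
is at most $C_1+\frac{\gamma\DE}{2}\norm{\nx\bu^n}_2^2$. Summation and \eqref{eq:init} give
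\eqref{eq:energy}.
\end{proof}

\subsection{Time regularity}

\begin{lmm}\label{lem:time}
The functions $\psi^+$, $\dtau\psi$, and $\dtau\bu$ are bounded in $L^2(0,T;W^{1,1}(\cO))$,
$L^2(0,T;H^4(\cO)')$, and $L^2(0,T;(\Vtwo)')$, respectively.
\end{lmm}

\begin{proof}
From $D\psi^n=2\sqrt{\psi^n}\,D\sqrt{\psi^n}$ we get
\begin{equation}\label{eq:W11}
\norm{D\psi^n}_1\le2\sqrt M\,\norm{D\sqrt{\psi^n}}_2.
\end{equation}
We use \eqref{eq:mass}, \eqref{eq:omega}, the bound $\norm{\bu^{n-1}}_2\le C$, and
$\int_\cO q^n\sigma(\bw)^2\le R\norm{\nx\bw}_4^2$. H\"older's inequality then gives
\begin{align*}
|\cB(\bu^n,q^n,V^n;\psi^n,\theta)|
&\le C\bigl(\norm{D\psi^n}_1+KM+R\norm{\bu^n}_{H^1}\bigr)\norm{\theta}_{W^{1,\infty}},\\
|\cA(\bu^{n-1},q^n;\bu^n,\bw)|
&\le C\bigl(\norm{\nx\bu^n}_2+\norm{\sqrt{q^n}\sigma(\bu^n)}_2\bigr)
\bigl(\norm{\bw}_\infty+\norm{\nx\bw}_4\bigr),\\
|\cG(\psi^n,q^n,V^n;\bw)|&\le C\norm{\nx\bw}_2.
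\end{align*}
The norms of $\theta$ and $\bw$ are controlled by those of $H^4(\cO)$ and $\Vtwo$. The factors in
front of them are bounded in $L^2(0,T)$ by \eqref{eq:energy} and \eqref{eq:W11}. The claims now
follow from \eqref{eq:un}--\eqref{eq:psin}.
\end{proof}

\section{Passage to the limit: The main theorem}\label{sec:limit}

The following theorem has all the conclusions of \cite[Theorem 4.1]{S}. There the time step
satisfies $\tau L\to0$ and a smallness condition. We only need $\tau L$ to be bounded.

\begin{thrm}[Main Theorem]\label{thm:main}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, and assume \eqref{eq:data}.
Let $L\to\infty$ along a sequence, and let $\tau=T/N$ depend on $L$ so that $\tau L$ is bounded.
For each $L$ choose any solution of $\PL$; one exists by Lemma \ref{lem:ex}. Then there are a
subsequence and a pair $(\bu,\psi)$, with $\psi\ge0$, that have the following properties.

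\smallskip\noindent\textup{i) Regularity.}
\begin{gather*}
\bu\in L^\infty(0,T;\bL^2(\Omega))\cap L^2(0,T;\Hdiv),\qquad
\partial_t\bu\in L^2(0,T;(\Vtwo)'),\\
\psi\in L^\infty(0,T;X_2),\qquad\sqrt\psi\in L^2(0,T;H^1(\cO)),\\
\cF(\psi)\in L^\infty(0,T;L^1(\cO)),\qquad\partial_t\psi\in L^2(0,T;H^4(\cO)').
\end{gather*}

\noindent\textup{ii) Convergence.} For $1\le r<\infty$ if $d=2$, and $1\le r<6$ if $d=3$,
\begin{align*}
\bu^\pm&\weak\bu&&\text{weakly$^*$ in }L^\infty(0,T;\bL^2(\Omega))
\text{ and weakly in }L^2(0,T;\Hdiv),\\
\bu^\pm&\to\bu&&\text{strongly in }L^2(0,T;\bL^r(\Omega)),\\
\dtau\bu&\weak\partial_t\bu&&\text{weakly in }L^2(0,T;(\Vtwo)'),\\
\psi^\pm,\ Q^L(\psi^+)&\to\psi&&\text{strongly in }L^2(0,T;X_2),\\
\sqrt{\psi^+}&\to\sqrt\psi&&\text{strongly in }L^4(0,T;L^4(\Omega;L^2(\Sph))),\\
D\sqrt{\psi^+}&\weak D\sqrt\psi&&\text{weakly in }L^2(0,T;\bL^2(\cO)),\\
\dtau\psi&\weak\partial_t\psi&&\text{weakly in }L^2(0,T;H^4(\cO)').
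\end{align*}

\noindent\textup{iii) Moments and potential.} The moments $\omega:=\av{\psi}$ and
$\mathbb{D}:=\av{\psi\,\mm\otimes\mm}$ belong to $L^\infty(0,T;L^2(\Omega))$, and
$\omega\in L^2(0,T;H^1(\Omega))$. The corresponding moments of $\psi^\pm$ converge to them
strongly in $L^2(0,T;L^2(\Omega))$, and $V[\psi^\pm]\to V[\psi]$ strongly in
$L^2(0,T;W^{1,\infty}(\cO))$.

\smallskip\noindent\textup{iv) Weak solution of $(\mathcal{P})$.} For all
$\bw\in W^{1,1}(0,T;\Vtwo)$ and $\theta\in W^{1,1}(0,T;H^4(\cO))$ that vanish at $t=T$,
\begin{multline*}
\int_0^T\bigl[-\RE\,\DE\,(\bu,\partial_t\bw)+\cA(\bu,\psi;\bu,\bw)
+\cG(\psi,\psi,V[\psi];\bw)\bigr]\dt\\=\RE\,\DE\,(\bu_0,\bw(0)),
\end{multline*}
\[
\int_0^T\bigl[-(\psi,\partial_t\theta)+\cB(\bu,\psi,V[\psi];\psi,\theta)\bigr]\dt
=(\psi_0,\theta(0)).
\]

\noindent\textup{v) Energy inequality.} For a.e.\ $s\in(0,T)$,
\begin{multline*}
E(\bu(s),\psi(s))+\frac{1-\gamma}{2}(\psi(s),V[\psi(s)])
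+\int_0^s\Bigl[\frac{\gamma\DE}{2}\norm{\nx\bu}_2^2
+\frac{1-\gamma}{\DE}\norm{D\sqrt\psi}_2^2\Bigr]\dt\\
\le E(\bu_0,\psi_0)+\frac{1-\gamma}{2}(\psi_0,V[\psi_0])+C_{\star\star},
\end{multline*}
with a constant $C_{\star\star}$ determined by $\psi_0$, $\alpha$, $\DE$, $\gamma$,
$\overline C_\eps$, $\xi$, $\Omega$, $d$, and $T$.
\end{thrm}

\begin{proof}
Since $\tau\to0$, we may assume $\tau K^2\le\DE/2$. We pass to subsequences without further
mention, and we abbreviate $L^p(0,T;Z)$ by $L^pZ$.

\textit{Convergence of the velocity.} By \eqref{eq:init},
$\tau\norm{\nx\bu^0}_2^2\le\tau L\norm{\bu_0}_2^2\le C$. Together with \eqref{eq:energy}, this
bounds $\bu^\pm$ in $L^\infty\Ldiv\cap L^2\Hdiv$. By Lemma \ref{lem:time} and
\eqref{eq:initconv}, Lemma \ref{lem:comp} applies with
$\Hdiv\Subset\Ldiv\hookrightarrow(\Vtwo)'$. It gives $\bu^\pm\to\bu$ in $L^2\Ldiv$,
$\dtau\bu\weak\partial_t\bu$, and $\bu(0)=\bu_0$. The weak convergences follow from the bounds.
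Convergence in $L^2\bL^r$ follows by interpolation and Sobolev's embedding.

\textit{Convergence of the density.} In the same way, Lemma \ref{lem:comp} applies with
$W^{1,1}(\cO)\Subset L^1(\cO)\hookrightarrow H^4(\cO)'$. It gives $\psi^\pm\to\psi$ in $L^2X_1$,
$\dtau\psi\weak\partial_t\psi$, and $\psi(0)=\psi_0$. We may assume that $\psi^+\to\psi$ a.e., and
that for a.e.\ $t$ we have $\psi^\pm(t)\to\psi(t)$ in $L^1(\cO)$ and $\bu^+(t)\to\bu(t)$ in
$\Ldiv$. Then $\psi\ge0$ and $\norm{\psi(t)}_1\le M$. By \eqref{eq:omega}, $\omega^+$ is bounded in
$L^\infty L^2(\Omega)\cap L^2H^1(\Omega)$, so its limit $\omega$ lies in this space.

Since $\av{|\psi^+-\psi|}\le\omega^++\omega$ is bounded in $L^2L^6(\Omega)$, interpolation yields
\begin{equation}\label{eq:X3}
\norm{\psi^+-\psi}_{L^2X_3}
\le\norm{\psi^+-\psi}_{L^2X_1}^{1/5}\,\norm{\psi^+-\psi}_{L^2X_6}^{4/5}\to0.
\end{equation}
We have $|q^+-\psi|\le|\psi^+-\psi|+|Q^L(\psi)-\psi|$, so dominated convergence gives $q^+\to\psi$
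in $L^2X_3$ as well. Lemma \ref{lem:comp}~ii) with $Z=X_2$ gives $\psi^-\to\psi$ in $L^2X_2$. The
strong convergence of $\sqrt{\psi^+}$ follows from $|\sqrt a-\sqrt b|^2\le|a-b|$, and its weak
convergence in $L^2H^1(\cO)$ then follows from \eqref{eq:energy}. Fatou's lemma and
\eqref{eq:energy} bound $\cF(\psi)$ in $L^\infty L^1(\cO)$. This proves i) and ii). Part iii)
follows from \eqref{eq:V} and $|\av{f\,\mm\otimes\mm}|\le\av{|f|}$.

\textit{The weak formulation.} For a.e.\ $t$, the quantity $\norm{V^+(t)-V[\psi(t)]}_*$ is at most
$2K$ and tends to zero. By \eqref{eq:X3} and dominated convergence, we therefore have
\begin{equation}\label{eq:four}
\psi^+,\ q^+\to\psi\quad\text{and}\quad\psi^+DV^+,\ q^+DV^+\to\psi\,DV[\psi]
\qquad\text{in }L^2X_3.
\end{equation}
Let $\bw$ and $\theta$ be as in iv). Then $\bw$ and $D\theta$ are bounded, and
$\nx\bw\in L^\infty L^6(\Omega)$. Insert $\bw(t)$ and $\theta(t)$ in
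\eqref{eq:un}--\eqref{eq:psin} and integrate over $(0,T)$. The time differences and the term
$(\nx\bu^+,\nx\bw)$ are linear, so they converge. The products
\[
(\bu^-\cdot\nx)\bu^+\qquad\text{and}\qquad D\psi^+=2\sqrt{\psi^+}\,D\sqrt{\psi^+}
\]
have one factor converging strongly and one converging weakly in $L^2L^2$. They are tested
against bounded functions, so these terms converge too.

Written in components, every other term has the form $\int_0^T\int_\Omega\av{a\,c}\,b$. Here
\begin{itemize}
\item $a$ is a component of one of the four sequences in \eqref{eq:four};
\item $b$ is $1$ or a component of $\bu^+$ or $\nx\bu^+$;
\item $c$ does not depend on $L$, and $\sup_\mm|c|\in L^\infty L^6(\Omega)$.
\end{itemize}
Since $\frac13+\frac16=\frac12$, the factor $\av{a\,c}$ converges strongly in $L^2L^2(\Omega)$,
while $b$ converges weakly there. So all terms tend to their expected limits. An integration by
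parts in time, with $\bu(0)=\bu_0$ and $\psi(0)=\psi_0$, gives iv).

\textit{The energy inequality.} For $0<s\le T$, \eqref{eq:energy} with $n=\lceil s/\tau\rceil$
implies
\[
E(\bu^+(s),\psi^+(s))+\int_0^s\Bigl[\frac{\gamma\DE}{2}\norm{\nx\bu^+}_2^2
+\frac{1-\gamma}{\DE}\norm{D\sqrt{\psi^+}}_2^2\Bigr]\dt\le E(\bu_0,\psi_0)+C_1T.
\]
By Fatou's lemma and weak lower semicontinuity, $(\bu,\psi)$ satisfies the same inequality for
a.e.\ $s$. Each of the two interaction energies in v) has modulus at most $KM/2$. Hence v) holds
with $C_{\star\star}:=C_1T+KM$.
\end{proof}

\begin{rmrk}[Other kernels]
The proof uses only that $V[\cdot]$ is linear and satisfies \eqref{eq:V}. So the theorem holds,
with constants depending on $\kappa$, for $V[f](z)=\int_\cO k(z,z')f(z')\,\mathrm{d}z'$ with any
Lipschitz function $k$ on $\cO\times\cO$. No sign or symmetry is required. This includes
Onsager's kernel $\xi\,\zeta_\eps(\bx-\by)\,|\mm\times\mm'|$.
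\end{rmrk}

\begin{rmrk}[Small solvent viscosity]
As in \cite{S}, the statement allows $C_{\star\star}$ to depend on $\gamma$, and our value grows
like $1/\gamma$. For a symmetric kernel such as \eqref{eq:pot}, the classical cancellation removes
this dependence afterwards. Add the first inequality in \eqref{eq:kin}, $(1-\gamma)$ times the
first inequality in \eqref{eq:ent}, and \eqref{eq:psin} with $\theta=(1-\gamma)V^n$. By symmetry,
\[
2(\psi^n-\psi^{n-1},V^n)=(\psi^n,V[\psi^n])-(\psi^{n-1},V[\psi^{n-1}]),
\]
and the terms containing both $\bu^n$ and $V^n$ cancel. After dropping $q^n|DV^n|^2\ge0$ on the
left, the right-hand side is at most $(1-\gamma)$ times
\[
\frac{K^2M}{2\DE}+\frac K{\DE}\norm{D\psi^n}_1-\alpha\int_\cO q^n\sigma(\bu^n)
+d\int_\cO\bigl(G_0(\psi^n)-\psi^n\bigr)\sigma(\bu^n).
\]
By \eqref{eq:W11}, the second term is at most $(\norm{D\sqrt{\psi^n}}_2^2+K^2M)/\DE$. The third is
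at most $\frac{\DE}{2}\int_\cO q^n\sigma(\bu^n)^2+\frac{\alpha^2M}{2\DE}$. Since
$q^n\le G_0(\psi^n)\le\psi^n$, the time integral of the fourth is at most
$d\,\norm{\psi^+-q^+}_{L^2X_2}\norm{\nx\bu^+}_{L^2L^2}$, which tends to zero. Summing and passing
to the limit as before, with $\psi^+(s)\to\psi(s)$ in $L^1(\cO)$ for the interaction energy, we
obtain v) with $C_{\star\star}=(3K^2+\alpha^2)MT/(2\DE)$.
\end{rmrk}

\end{document}
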